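\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\cont}{\mathcal{I}}
\newcommand{\sep}{\mathfrak{S}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\continuum}{\mathfrak{c}}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The prime kernels and continuity ideals of homomorphisms from $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

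\begin{abstract}
We show that the continuity ideal of a homomorphism from an arbitrary $C^*$-algebra into a Banach algebra is an intersection of prime ideals of type~I over ordered fields. For finitely generated $C^*$-algebras these prime ideals have quotients satisfying a polynomial identity. Under the Continuum Hypothesis this condition is also sufficient: the quotient of a finitely generated $C^*$-algebra by a non-closed prime ideal is normable if and only if it satisfies a polynomial identity.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $\theta$ is a homomorphism from a $C^*$-algebra $A$ into a Banach algebra. Its failure to be continuous is recorded by the \emph{continuity ideal}
\[
\cont(\theta)=\{a\in A:\ b\mapsto\theta(ab)\ \text{is continuous on}\ A\}.
\]
Which ideals arise in this way, and which are kernels?

For commutative $A$, the theory begun by Bade and Curtis \cite{BC} shows that the building blocks are the prime ideals, and that essentially all of them occur. Part (i) below is due to Sinclair \cite{Si75} and Esterle \cite{Es78}, and part (ii) to Dales \cite{Da79} and Esterle \cite{Es78b,Es79}; see also \cite{Da}. We write CH for the Continuum Hypothesis.

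\begin{theorem}\label{commutative}
Let $A=C_0(\Omega)$ for a locally compact space $\Omega$.
\begin{enumerate}
\item Kernels and continuity ideals of homomorphisms from $A$ into Banach algebras are intersections of prime ideals.
\item {\rm (CH)} Each non-closed prime ideal $P$ with $|A/P|=\continuum$ is the kernel and the continuity ideal of such a homomorphism.
\end{enumerate}
\end{theorem}

Pham \cite{Ph1,Ph2} went on to study which infinite families of prime ideals can appear in (i).

For non-commutative $A$, Stein \cite{St} and Sinclair \cite{Si74} showed that $\theta$ is well behaved on an ideal whose closure has finite codimension. Sinclair and Runde \cite{Ru} obtained decompositions of Bade--Curtis type. Albrecht and Dales \cite{AD} used CH to construct discontinuous homomorphisms when $A$ has infinitely many inequivalent irreducible representations of one finite dimension, and Ermert \cite{Er} studied the converse for AF-algebras. These results do not tell us which prime ideals can occur. Some restriction is needed. For example, the finite-rank operators form a non-closed prime ideal in the algebra of compact operators, and the quotient is not normable.

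In this paper we find the restriction. We shall prove the following (see \S\ref{main}).
\begin{enumerate}
\item[(A)] For \emph{every} $C^*$-algebra $A$, the ideal $\cont(\theta)$ is an intersection of non-closed prime ideals. Each prime ideal containing $\cont(\theta)$ is the kernel of a $*$-representation, over the complexification $K$ of an ordered field, whose range contains an operator of rank one.
\item[(B)] If $A$ is finitely generated, or more generally finitely generated over its centre, then these representations are finite-dimensional over $K$.
\item[(C)] (CH) Let $A$ be as in (B), and let $P$ be a non-closed prime ideal with $|A/P|=\continuum$. Then $P$ is a kernel if and only if it is a continuity ideal, if and only if $A/P$ satisfies a polynomial identity.
\end{enumerate}
Statements (B) and (C) cover all commutative $C^*$-algebras, and also the $C^*$-algebras of all finitely generated groups. For this class they give the non-commutative form of Theorem~\ref{commutative}.

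The main point is to show that certain hereditary subalgebras become commutative modulo $\cont(\theta)$. In these subalgebras every square-zero element lies in $\cont(\theta)$. For a closed ideal, commutativity would follow from Kaplansky's theorem that a $C^*$-algebra without nilpotents is commutative. Our ideal is dense, however. Robert \cite{Ro} has shown that commutators are sums of square-zero elements in unital $C^*$-algebras without characters, but our subalgebras are not unital. Moreover, the examples of Robert and R{\o}rdam \cite{RR} show that the number of square-zero elements needed to generate a given element cannot be bounded in general.

We proceed in two steps. In \S\ref{diagonal} we use the norm on $A/\cont(\theta)$ to handle partitions of a spectrum into logarithmically many pieces. In \S\ref{corners} we reduce a problem with $2^L$ pieces to one with $L+1$ pieces.

\begin{remark}
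Statements (A) and (B) are theorems of ZFC. Some extra axiom is needed in (C), by the work of Solovay and Woodin \cite{DW}. Two questions are not settled here. We do not know whether (B) holds without a generation hypothesis. Also, we construct homomorphisms only for prime ideals and their finite intersections, and not for infinite families as in \cite{Ph2}.
\end{remark}

\section{Preliminary definitions and notations}

Algebras are complex. Ideals are two-sided linear subspaces, and need not be closed. Prime ideals are proper, but the whole algebra counts as a semiprime ideal.

For a $C^*$-algebra $A$, we write $A^{\#}$ for $A$ with a new identity adjoined, $M(A)$ for the multiplier algebra, and $\her(a)=\overline{aAa}$ for $a\in A_+$. Positive elements are \emph{orthogonal} if their product is zero.

Gardella, Kitamura and Thiel \cite[Theorem A and Corollary B]{GKT} proved that an ideal $Q$ in a $C^*$-algebra is semiprime if and only if $Q=Q^2$, if and only if $Q$ contains the square roots of its positive elements. They also proved that such an ideal is self-adjoint and hereditary. We use the following consequences without comment.
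\begin{itemize}
\item The conditions $x\in Q$, $x^*x\in Q$ and $xx^*\in Q$ are equivalent.
\item If $x=x^*\in Q$, then $x_+,x_-\in Q$.
\item $Q$ is invariant under multiplication by $M(A)$.
\item $Q$ meets each $C^*$-subalgebra in a semiprime ideal.
\end{itemize}

\begin{lemma}\label{polar}
Let $w_1,w_2\in A$, and let $x\in\her(w_1w_1^*+w_2w_2^*)$ be positive. Then $x=x_1x_1^*+x_2x_2^*$ for some $x_i\in\overline{Aw_i}$.
\end{lemma}

\begin{proof}
Write the row $w=(w_1,w_2)$ as $|w^*|v$, its polar decomposition over $A^{**}$. Since $x^{1/2}\in\overline{A|w^*|}$, the row $(x_1,x_2)=x^{1/2}v$ lies in $\overline{Aw}$. Finally, $x^{1/2}vv^*x^{1/2}=x$.
\end{proof}

By an \emph{ordered $*$-field} we mean a field $K=K_0[i]$, where $K_0$ is an ordered field containing $\R$, with the involution fixing $K_0$. An \emph{inner-product space} over $K$ is a vector space with a positive definite hermitian form, which we take to be linear in the second variable. A \emph{$*$-representation} on such a space is a complex-linear homomorphism $\pi$ into its $K$-linear operators such that $\ip{\pi(a)\xi}{\eta}=\ip{\xi}{\pi(a^*)\eta}$.

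\begin{definition}
A prime ideal is \emph{of type I} if it is the kernel of a $*$-representation, on an inner-product space over an ordered $*$-field, whose range contains an operator of rank one. It has \emph{finite degree} if the space can be taken to be finite-dimensional.
\end{definition}

\begin{definition}
A $C^*$-algebra $A$ is \emph{finitely generated over its centre} if there are finitely many elements of $M(A)$ which, together with the centre of $M(A)$, generate a $C^*$-algebra containing $A$.
\end{definition}

We shall need the following published results.

\emph{Posner's theorem} (see \cite{Row}). A prime algebra satisfying a polynomial identity has non-zero centre. Inverting the non-zero central elements gives a simple algebra which is finite-dimensional over its centre.

\emph{The Merkurjev--Suslin theorem} (see \cite{GS}). Over a field containing $\C$, each central simple algebra is Brauer equivalent to a tensor product of symbol algebras $(a,b)_m$. Such a symbol algebra splits when $a$ is an $m$-th power.

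\emph{Esterle's embedding theorem} (\cite{Es79}; see \cite[\S5.7]{Da}). Under CH, each non-unital commutative integral domain over $\C$ of cardinality $\continuum$ embeds in a commutative radical Banach algebra.

\section{Continuity ideals and corners}\label{basic}

\begin{definition}
A semiprime ideal $I$ is \emph{orthogonally cofinite} if each sequence of mutually orthogonal positive elements has a term in $I$.

Let $I\subset Q$ be semiprime ideals. A hereditary $C^*$-subalgebra $D\not\subset Q$ is an \emph{$(I,Q)$-corner} if
\begin{equation}\label{T}
b,c\in D_+,\quad bc=0,\quad b\notin Q\quad\Longrightarrow\quad c\in I .
\end{equation}
\end{definition}

A semiprime ideal containing an orthogonally cofinite one is again orthogonally cofinite.

\begin{lemma}\label{split}
Let $I\subset Q$ be semiprime ideals in a $C^*$-algebra $A$.
\begin{enumerate}
\item If $I$ is orthogonally cofinite and $a_0\in A_+\setminus Q$, then $\her(a_0)$ contains an $(I,Q)$-corner of the form $\her(a)$.
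\item If $D$ is an $(I,Q)$-corner, then $D/(Q\cap D)$ has no zero divisors.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise we can choose successively orthogonal positive elements $a_{n+1}\notin Q$ and $c_n\notin I$ in $\her(a_n)$. The elements $c_n$ are then mutually orthogonal, a contradiction.

(ii) Suppose that $xy\in Q$, and put $a=x^*x$ and $b=yy^*$. Then $ab,ba\in Q$. By \eqref{T}, one of $(a-b)_\pm$ is in $Q$. If it is $(a-b)_+$, then $a^3\le aba+a(a-b)_+a\in Q$, and so $x\in Q$. In the other case $y\in Q$.
\end{proof}

Now let $\theta:A\to B$ be a homomorphism into a Banach algebra. We may suppose that it has dense range. Its separating space
\[
\sep=\{s\in B:\ \theta(a_n)\to s\ \text{for some null sequence}\ (a_n)\}
\]
is a closed ideal in $B$. The induced map $A\to B/\sep$ is continuous, and
\[
\cont(\theta)=\{a\in A:\theta(a)\sep=0\}.
\]
The \emph{stability lemma} says that, for each sequence $(a_n)$ in $A$, the spaces $\overline{\theta(a_1\cdots a_n)\sep}$ are eventually constant. For all this see \cite[\S5.2]{Da}.

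The next proposition consists of standard arguments (cf.\ \cite{Si74,Ru,Da}). Part (iv) is a case of Rosenblum's theorem on operator equations.

\begin{proposition}\label{facts}
Put $I=\cont(\theta)$ and $J=\overline{I}$.
\begin{enumerate}
\item $I$ is semiprime and orthogonally cofinite, and $J$ has finite codimension.
\item If $a\notin I$, then $aJ\not\subset I$.
\item $A/I$ is normable, and $\ker\theta=I\cap N$ for a closed ideal $N$.
\item If $x,y\in J$, $f\in A$ and $f+xf+fy\in I$, then $f\in I$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $a\in I$ be positive, and put $\sep_t=\overline{\theta(a^t)\sep}$ for $t>0$. Apply the stability lemma to an increasing sequence of exponents in $(0,1/2)$. This gives $t<1/2$ and $\delta>0$ with $\sep_t=\sep_{t+\delta}$. Multiplying by $\theta(a^\delta)$ repeatedly, we get $\sep_t=\sep_{t+k\delta}$ for all $k$, and this space is zero for large $k$. So $a^t\in I$, and hence $a^{1/2}\in I$. Thus $I$ is semiprime.

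Let $(c_n)$ be mutually orthogonal positive contractions, and put $b_n=\sum_{k\ge n}2^{-k}c_k$. Then $b_1\cdots b_n=b_n^n$. Since $c_nb_{n+1}=0$, the stability lemma gives $c_nb_n^n\in I$ for large $n$. Hence $c_n\in I$.

If $A/J$ were infinite-dimensional, it would contain a self-adjoint element with infinite spectrum. Functions of a self-adjoint lift would then give an orthogonal sequence outside $J$.

(ii) Suppose that $aJ\subset I$. By Cohen's factorization theorem, a null sequence in $J$ has the form $(cy_n)$ with $c\in J$ and $y_n\to0$. Since $ac\in I$, we have $\theta(acy_n)\to0$. So $b\mapsto\theta(ab)$ is continuous on $J$, and therefore on $A$.

(iii) Let $\tau(a)$ be the operator of left multiplication by $\theta(a)$ on $\sep$. Then $\tau$ is a homomorphism with kernel $I$, so $A/I$ is normable. The ideal $N=\theta^{-1}(\sep)$ is closed, and $\ker\theta\subset I\cap N$. Conversely, $I\cap N$ equals its square, and $\theta(I)\theta(N)=0$.

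(iv) Each $x\in J$ is congruent modulo $I$ to elements of arbitrarily small norm, and so $\tau(x)$ is quasi-nilpotent. Left multiplication by $\tau(x)$ and right multiplication by $\tau(y)$ are therefore commuting quasi-nilpotent operators on $\mathcal B(\sep)$. Their sum is quasi-nilpotent, and it sends $\tau(f)$ to $-\tau(f)$. So $\tau(f)=0$.
\end{proof}

\section{Elements with zero diagonal}\label{diagonal}

\emph{In this section and the next, $I=\cont(\theta)$, $Q\supset I$ is a semiprime ideal, and $D\subset\overline I$ is an $(I,Q)$-corner.}

For $0<t<1$ put $\ell(t)=\log_2\log(1/t)$. For each integer $j$, fix continuous functions $\chi_j,\varphi_j,\psi_j:[0,1)\to[0,1]$, vanishing at $0$, as follows:
\begin{itemize}
\item $\chi_j(t)=0$ unless $|\ell(t)-j|<1$, and $\sum_j\chi_j=1$ on $(0,1)$;
\item $\varphi_j(t)=1$ if $|\ell(t)-j|\le1$, and $\varphi_j(t)=0$ unless $|\ell(t)-j|<2$;
\item $\psi_j(t)=1$ if $|\ell(t)-j|\le2$, and $\psi_j(t)=0$ unless $|\ell(t)-j|<3$.
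\end{itemize}
Let $h\in D_+\setminus Q$ with $\norm h\le e^{-1}$. Splitting $h$ into six summands, we find a residue class $\Lambda$ modulo $6$ of non-negative integers such that
\begin{equation}\label{class}
\sum_{j\in\Lambda}h\chi_j(h)\notin Q .
\end{equation}
The functions $\psi_j$ $(j\in\Lambda)$ are mutually orthogonal.

\begin{lemma}\label{pinch}
Let $p\in I\cap D_+$, and let $(p_k)_{k\ge1}$ be mutually orthogonal projections in $D^{**}$. Suppose that $m_k=p_kpp_k$ belongs to $D$ and that $\norm{m_k}\le e^{-k^2}$ for each $k$. Then $m=\sum_km_k$ belongs to $Q$.
\end{lemma}

\begin{proof}
Suppose not. Choose $\Lambda$ as in \eqref{class}, so that $m'=\sum_{j\in\Lambda}m\chi_j(m)\notin Q$.

Put $\kappa_j=2^{(j+3)/2}$. If $\psi_j(t)\ne0$, then $t>e^{-\kappa_j^2}$. Hence $\psi_j(m_k)=0$ for $k>\kappa_j$. Order the pairs $\alpha=(j,k)$, with $j\in\Lambda$ and $1\le k\le\kappa_j$, lexicographically, and define
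\[
W_\alpha=\exp(-\kappa_j^2-k\kappa_j),\qquad
\varphi_\alpha=\varphi_j(m_k),\qquad
r_\alpha=(t^{-1/2}\psi_j)(m_k).
\]
Then $e^{-2\kappa_j^2}\le W_\alpha\le e^{-\kappa_j^2}$ and $\norm{r_\alpha}\le e^{\kappa_j^2/2}$. Also,
\begin{equation}\label{gain}
W_\alpha/W_\beta\le e^{-\kappa_j}\qquad(\beta<\alpha=(j,k)).
\end{equation}
This is clear if $\beta$ has first coordinate $j$. If $\beta$ has first coordinate $j'<j$, it follows from $2\kappa_{j'}^2\le\kappa_j^2$.

The elements $r_\alpha$ are mutually orthogonal. Put $\sigma_{\alpha\beta}=r_\alpha pr_\beta$. Since $r_\alpha=r_\alpha p_k$, we have $\sigma_{\alpha\alpha}=\psi_j(m_k)^2$. Since $p\ge0$, it follows that $\norm{\sigma_{\alpha\beta}}\le1$ for all $\alpha,\beta$. Define
\[
g=\sum_\alpha W_\alpha\varphi_\alpha r_\alpha,\qquad
f=\sum_\alpha W_\alpha^2\varphi_\alpha,\qquad
X=\sum_{\beta<\alpha}\frac{W_\alpha}{W_\beta}\,\varphi_\alpha\sigma_{\alpha\beta}.
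\]
These series converge absolutely in $D$. For the last one, use \eqref{gain} and the fact that at most $4\kappa_j^2$ pairs $\beta<\alpha$ have $\alpha$ with first coordinate $j$.

We have $Xf=\sum_{\beta<\alpha}W_\alpha W_\beta\varphi_\alpha\sigma_{\alpha\beta}\varphi_\beta$. Expanding $gpg$, we obtain
\[
f+Xf+fX^*=gpg+\sum_\alpha W_\alpha^2(\varphi_\alpha-\varphi_\alpha^2).
\]
The first term on the right is in $I$. The second is positive and orthogonal to $m'$, so it is in $I$ by \eqref{T}. Proposition~\ref{facts}(iv) now gives $f\in I$.

Where $\chi_j(t)\neq0$ we have $t<e^{-\kappa_j^2/16}$, and so $t^{64}\le W_{(j,k)}^2$. Thus $(m')^{64}\le f$. Hence $m'\in I\subset Q$, a contradiction.
\end{proof}

\begin{proposition}\label{zero}
Let $(g_k)_{k\ge1}$ be mutually orthogonal elements of $D_+$ such that $\norm{g_k}\le e^{-k^2}$ and $g=\sum_kg_k\notin Q$. Let $c\in D$ satisfy $g_kcg_k=0$ for all $k$. Then $c\in Q$.
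\end{proposition}

\begin{proof}
We may take $c$ to be a self-adjoint contraction. By Lemma~\ref{split}(ii), it suffices to show that $y=gcg$ is in $Q$. Suppose not. Changing the sign of $c$ if necessary, we have $y_+\notin Q$, and so $y_-\in I$ by \eqref{T}.

Let $p_k\in D^{**}$ be the support projection of $g_k$. Since $y_\pm\in\her(g)$ and $p_kyp_k=0$, we have
\[
m_k:=p_ky_-p_k=p_ky_+p_k\in D,\qquad
\norm{m_k}\le\norm{yp_k}\le\norm{g_k}\le e^{-k^2}.
\]
By Lemma~\ref{pinch}, $m=\sum m_k\in Q$.

Put $P_n=p_1+\dots+p_n$. The Cauchy--Schwarz inequality gives $P_ny_+P_n\le\sum_{k\le n}2^km_k$, and $P_ny_+P_n\to y_+$ in norm. Therefore
\[
y_+\le\sum_k2^km_k=\Big(\sum_k2^km_k^{1/2}\Big)m^{1/2}\in Q,
\]
a contradiction.
\end{proof}

\section{Commutativity of corners}\label{corners}

Proposition~\ref{zero} allows about $(\log(1/t))^{1/2}$ pieces at scale $t$. To detect a commutator of size $t$ directly, we would need about $1/t$ pieces. The following lemma closes this gap.

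The estimate \eqref{window} in its proof is a $C^*$-algebraic form of a principle from numerical linear algebra: the solution of a Stein equation has few eigenvalues in each multiplicative window (see \cite{BT}).

\begin{lemma}\label{doubling}
Let $C$ be a unital $C^*$-algebra and $u\in C$ a unitary. Let $p,q\in C_+$ satisfy $\norm q\le1$ and $qp=p$. Suppose that $\sum_{i=0}^{2^L-1}u^ipu^{-i}$ is invertible, where $L\in\N$. Then there are $d_0,\dots,d_L\in C_+$ and contractions $x_{lm},y_{lm}\in C$ $(0\le l\le L,\ 0\le m\le7)$ such that:
\begin{enumerate}
\item $\sum_ld_l=1$, and $d_ld_{l'}=0$ whenever $|l-l'|\ge2$;
\item $d_lx_{lm}=0$ and $qy_{lm}=y_{lm}$;
\item $d_l^2\le100\sum_md_l(x_{lm}^*x_{lm}+y_{lm}^*y_{lm})d_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=1/50$ and $\gamma(t)=\min\{1,(t-1)_+\}$ for $t\in\R$.

\emph{Choice of constants.} There is $\rho\in(0,1)$, depending only on $L$, with the following property. Let $e_0,\dots,e_{L-1}$ be positive contractions in a unital $C^*$-algebra such that $\norm{(1-e_{l'})e_l}^2\le2\rho$ for $l<l'$. Put $H=\sum_{l<L}e_l$ and $f_l=\gamma(H-L+l+2)$. Then $\norm{e_l-f_l}\le\eta$ for all $l<L$.

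Indeed, if $e_{l'}e_l=e_l$ for all $l<l'$, then the $e_l$ commute, and evaluation at characters shows that $e_l=f_l$. If no $\rho$ existed, a sequence of counterexamples would contradict this fact in the quotient of their product by their $c_0$-sum.

Choose $\mu>0$ with $16\sqrt\mu\le\eta^2\rho^3$, and put
\[
G_l=\sum_{i=0}^{2^l-1}\mu^iu^ipu^{-i}\qquad(0\le l\le L+1).
\]
These elements increase with $l$, and $G_L$ is invertible. Choose $t_0>0$ with $G_L\ge2t_0$, and put $t_l=t_0\rho^l$ and $e_l=\gamma(G_l/t_l)$. Then $e_L=e_{L+1}=1$.

For $l<l'$ we have $e_l^2\le G_l/t_l\le G_{l'}/t_l$, and so $\norm{(1-e_{l'})e_l}^2\le2t_{l'}/t_l\le2\rho$. Define $f_0,\dots,f_{L-1}$ as above, and put $f_{-1}=0$ and $f_L=f_{L+1}=1$. These are functions of $H$, and $f_{l'}f_l=f_l$ for $l<l'$. The elements $d_l=f_l-f_{l-1}$ therefore satisfy (i). They also satisfy $f_{l+1}d_l=d_l$ and, for $l\ge2$, $d_lf_{l-2}=0$.

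Represent $C$ faithfully on a Hilbert space. Fix $l$, let $\xi$ be in the range of $d_l$, and put $s=G_{l+1}^{-1/2}e_{l+1}$, a continuous function of $G_{l+1}$. Then
\begin{equation}\label{start}
\norm{s}\le t_{l+1}^{-1/2},\qquad sG_{l+1}s=e_{l+1}^2,\qquad
\norm\xi\le\norm{e_{l+1}\xi}+\eta\norm\xi .
\end{equation}

\emph{The case $l\le1$.} Put $y_{lm}=\mu^{m/2}p^{1/2}u^{-m}s$ for $m<2^{l+1}$, and let the other $y_{lm}$ and all $x_{lm}$ be zero. Then $\sum_my_{lm}^*y_{lm}=e_{l+1}^2$, and (ii) and (iii) follow from \eqref{start}.

\emph{The case $l\ge2$.} Put $F=G_{l-2}$ and $n=2^{l-2}$. Then $G_{l+1}=\sum_{m=0}^7\mu^{mn}u^{mn}Fu^{-mn}$. So the elements
\[
z_m=\mu^{mn/2}F^{1/2}u^{-mn}s\qquad(0\le m\le7)
\]
satisfy $\sum_mz_m^*z_m=e_{l+1}^2$.

Put $t'=\eta^2t_{l+1}$, and write $1=e_{l-2}+\omega+\omega'$, where
\[
\omega'=1-\gamma(F/t'),\qquad \omega=\gamma(F/t')-e_{l-2}.
\]
Since $\norm{\omega'F^{1/2}}\le(2t')^{1/2}$, we have $\norm{\omega'z_m}\le2\eta$. The element $\omega$ is a function of $F$ with values in $[0,1]$, supported in $[t',2t_{l-2}]$.

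Put $R=(1-\sqrt\mu\,u)^{-1}$, so that $\norm{R-1}\le2\sqrt\mu$. We have $F-\mu uFu^*\le p$, and
\[
R(F-\mu uFu^*)R^*=F+(R-1)F+F(R-1)^*.
\]
(To check this identity, multiply on the left by $R^{-1}$ and on the right by its adjoint.) Multiply both sides by $\omega$ on the left and on the right. We may then replace $F$ on the right-hand side by $\min\{F,2t_{l-2}\}$. By the choice of $\mu$, this gives
\begin{equation}\label{window}
b:=\omega RpR^*\omega\ \ge\ (t'-8\sqrt\mu\,t_{l-2})\,\omega^2\ \ge\ \tfrac12t'\omega^2 .
\end{equation}
The element $y=p^{1/2}R^*\omega\,(b+t'/2)^{-1/2}$ is a contraction with $qy=y$. By \eqref{window} and operator monotonicity,
\[
y^*y=b(b+t'/2)^{-1}\ge\omega^2(\omega^2+1)^{-1}\ge\omega^2/2 .
\]

Set $x_{lm}=f_{l-2}z_m$ and $y_{lm}=yz_m$. Then (ii) holds. From $1=e_{l-2}+\omega+\omega'$ we get
\[
\norm{z_m\xi}\le\norm{x_{lm}\xi}+\sqrt2\,\norm{y_{lm}\xi}+3\eta\norm\xi .
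\]
Combining this with \eqref{start} and $\norm{e_{l+1}\xi}\le\sum_m\norm{z_m\xi}$, we find
\[
\norm\xi\le\sum_m\big(\norm{x_{lm}\xi}+\sqrt2\,\norm{y_{lm}\xi}\big)+25\eta\norm\xi .
\]
As $25\eta=1/2$, the Cauchy--Schwarz inequality gives $\norm\xi^2\le96\sum_m(\norm{x_{lm}\xi}^2+\norm{y_{lm}\xi}^2)$. This proves (iii).
\end{proof}

\begin{theorem}\label{comm}
The algebra $D/(Q\cap D)$ is commutative.
\end{theorem}

\begin{proof}
Suppose not. Then there are self-adjoint contractions $a,y\in D$ with $c=i(ay-ya)\notin Q$. Changing the sign of $y$ if necessary, we have $h=c_+\notin Q$. Multiplying $y$ by a small positive number, we may suppose that $\chi_j(h)=0$ for $j<100$.

Choose $\Lambda$ as in \eqref{class}. In this proof $j$ runs over the elements of $\Lambda$ with $j\ge100$. Put
\[
g_j=h\chi_j(h),\qquad g=\sum_jg_j\notin Q,\qquad w_j=\varphi_j(h),\qquad D_j=\her(w_j).
\]
Then $w_jg_j=g_j$ and $\norm{g_j}\le\exp(-2^{j-1})\le e^{-j^2}$.

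The algebras $D_j$ are mutually orthogonal. Let $C\subset D$ be their $c_0$-sum, and let $\DD$ be the $C^*$-algebra of bounded sequences $(x_j)$ with $x_j\in D_j^{\#}$. It acts on $C$ by multipliers. Define the ideal
\[
\NN=\{x\in\DD:\ xC\subset Q\}.
\]
By Lemma~\ref{split}(ii), for any $b\in C\setminus Q$, each of the conditions $xb\in Q$, $bx\in Q$ and $bxb\in Q$ is equivalent to $x\in\NN$. It follows that $1\notin\NN$ and that $\DD/\NN$ has no zero divisors. In particular, $\NN$ is semiprime.

Put $\lambda_j=\exp(-2^{j+1})$ and $\lambda=(\lambda_j)\in\DD$. Where $\chi_j(t)\ne0$ we have $t^4\le\lambda_j\le t$. So $\lambda g\ge g^5$, and hence $\lambda\notin\NN$. Consequently, no bounded scalar sequence dominating $\lambda$ lies in $\NN$. Put $N_j=\lfloor2^{j/4}\rfloor$.

\emph{Claim. For each $j$, let $(e_{jk})_k$ be a family of at most $N_j^8$ mutually orthogonal positive contractions in $D_j^{\#}$. Suppose that $e=(\sum_ke_{jk})_j\notin\NN$. If $x\in\DD$ and $e_{jk}x_je_{jk}=0$ for all $j,k$, then $x\in\NN$.}

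First suppose that the $j$-th family has at most $N_j$ members. The elements $g_{jk}=e_{jk}g_j^2e_{jk}\in D_j$ are mutually orthogonal, and $\norm{g_{jk}}\le\exp(-2^j)$. List them lexicographically. Then $g_{jk}$ has position $n\le jN_j$, and so $n^2\le2^j$.

Their sum $b\in C$ dominates $(N_j^{-1})_j\,eg^2e$, by the Cauchy--Schwarz inequality. Hence $b\notin Q$. Proposition~\ref{zero} gives $bxb\in Q$, and so $x\in\NN$.

Next, suppose that the assertion holds for families with at most $n_j$ members. We show that it holds for families with at most $n_j^2$ members; three applications then prove the Claim. Index the family by pairs $(\alpha,\beta)$ with $\alpha,\beta\le n_j$. Suppressing $j$, put
\[
e_\alpha=\sum_\beta e_{\alpha\beta},\qquad
e'_\beta=\sum_\alpha e_{\alpha\beta},\qquad
x'=\sum_\alpha e_\alpha xe_\alpha .
\]
Then $x'\in\DD$, $e_\alpha(exe-x')e_\alpha=0$ and $e'_\beta x'e'_\beta=0$. So $exe-x'$ and $x'$ are in $\NN$. Thus $exe\in\NN$, and hence $x\in\NN$. The Claim is proved.

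\emph{Transfer of the commutator to $\DD$.} Put $a'=(w_jaw_j)$ and $y'=(w_jyw_j)$. Since $g_j(a'g-ag)g_j=0$ for all $j$, Proposition~\ref{zero} gives $a'g-ag\in Q$. Likewise $y'g-yg\in Q$. So, with $c'=i(a'y'-y'a')$, we have
\[
gc'g\equiv gcg=ghg\pmod Q .
\]
Let $v_j=\lambda_j+(w_j^2h-\lambda_j)_+\in D_j^{\#}$ and $v=(v_j)$. Then $v\ge\lambda$ and $gvg=ghg$. Hence $v-c'\in\NN$, and $c'\ge\lambda-(v-c')_+$.

For the unitary $u=(1+ia')(1-ia')^{-1}$ we now obtain
\[
uy'u^*-y'=2(1-ia')^{-1}c'(1+ia')^{-1}\ge\lambda-p',
\]
where $p'=2(1-ia')^{-1}(v-c')_+(1+ia')^{-1}$ is a positive element of $\NN$.

Define $p,q\in\DD$ by $p_j=(p'_j-\lambda_j/2)_+$ and $q_j=\min\{1,2p'_j/\lambda_j\}$. Then $qp=p$. Since $\lambda q\le2p'$, we have $q\in\NN$. Also $uy'u^*-y'+p\ge\lambda/2$. Put $L_j=2^{j+2}$. Conjugating this inequality by powers of $u_j$ and adding, we get
\[
\sum_{i=0}^{2^{L_j}-1}u_j^ip_ju_j^{-i}\ \ge\ 2^{L_j-1}\lambda_j-2\ >\ 0 .
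\]

\emph{Conclusion.} Apply Lemma~\ref{doubling} in each $D_j^{\#}$, obtaining $d_{jl}$, $x_{jlm}$ and $y_{jlm}$. Since $\sum_ld_{jl}=1$, we can choose a parity such that $d=(\sum_ld_{jl})_j\notin\NN$ when $l$ is restricted to that parity. We keep this restriction. For fixed $j$ the elements $d_{jl}$ are now mutually orthogonal, and there are at most $L_j\le N_j^8$ of them. So the Claim applies to them.

Fix $m$. Let $z_{jl}$ stand either for $x_{jlm}$ throughout or for $y_{jlm}$ throughout. Define $Z,Z'\in\DD$ by
\[
Z_j=L_j^{-1}\sum_lz_{jl}d_{jl},\qquad Z'_j=\sum_ld_{jl}z_{jl}^*z_{jl}d_{jl}.
\]
In the first case $d_{jl}Z_jd_{jl}=0$, and so $Z\in\NN$ by the Claim. In the second case $Z=qZ\in\NN$. In both cases
\[
d_{jl}\big(Z_j^*Z_j-L_j^{-2}Z_j'\big)d_{jl}=0 .
\]
By the Claim, $(L_j^{-2})_jZ'\in\NN$, and therefore $Z'\in\NN$.

By Lemma~\ref{doubling}(iii), $d^2$ is dominated by $100$ times the sum of the sixteen elements $Z'$. Thus $d\in\NN$, a contradiction.
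\end{proof}

\section{Representations over ordered fields}\label{reps}

In this section $A$ is any $C^*$-algebra, and no homomorphism is given.

\begin{proposition}\label{rep}
Let $Q$ be a prime ideal in $A$. Let $D\not\subset Q$ be a hereditary $C^*$-subalgebra such that $D/(Q\cap D)$ is a commutative integral domain. Put $E=\{x\in A:x^*x\in D\}$. Then there are an ordered $*$-field $K$, an inner-product space $V$ over $K$, a map $x\mapsto[x]$ from $E$ onto a spanning subset of $V$, and a $*$-representation $\pi$ of $M(A)$ on $V$, such that:
\begin{enumerate}
\item $\pi(b)[x]=[bx]$ for $b\in M(A)$ and $x\in E$, and $A\cap\ker\pi=Q$;
\item $\pi(xy^*)\xi=[x]\ip{[y]}{\xi}$ for $x,y\in E$ and $\xi\in V$;
\item $F=\{a\in A:\pi(a)\ \text{has finite rank}\}$ is a semiprime ideal properly containing $Q$.
\end{enumerate}
In particular, $Q$ is of type I.
\end{proposition}

\begin{proof}
Put $R=D/(Q\cap D)$, and let $R_+$ be the image of $D_+$. This set is closed under sums. It is closed under products, because $ab\equiv a^{1/2}ba^{1/2}$. Since $Q$ is hereditary, $R_+\cap-R_+=\{0\}$. Since $x_+x_-=0$ and $R$ is a domain, each self-adjoint element of $R$ lies in $\pm R_+$. So the field of fractions $K$ of $R$ is an ordered $*$-field.

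The set $E$ is a closed left ideal, invariant under $M(A)$, and $E^*E\subset D$. The quotient $E/(E\cap Q)$ is a right $R$-module. The formula $\ip xy=x^*y+(Q\cap D)$ defines a positive definite $R$-valued form on it, and so it is torsion-free. Let $V$ be its tensor product with $K$, and let $M(A)$ act by left multiplication. This is a $*$-representation, and (ii) is clear. If $a\in A$ and $\pi(a)=0$, then $aAD\subset Q$, and so $a\in Q$. This proves (i).

The set $F$ is an ideal. It contains $D$ by (ii), and so $F\neq Q$. For $a\ge0$, the operators $\pi(a)$ and $\pi(a^{1/2})$ have the same kernel, and hence the same rank. So $F$ is semiprime.
\end{proof}

Note that $\pi$ takes positive elements to positive operators, and that
\begin{equation}\label{bounded}
\ip{\pi(b)\xi}{\pi(b)\xi}\le\norm b^2\ip\xi\xi .
\end{equation}
The same holds for any $*$-representation of a $C^*$-algebra, because $\norm b^2-b^*b$ is a square of a self-adjoint element in the unitization.

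\begin{proposition}\label{PI}
A prime ideal $P$ in $A$ has finite degree if and only if $A/P$ satisfies a polynomial identity.
\end{proposition}

\begin{proof}
If $P$ has finite degree, then $A/P$ embeds in a matrix algebra over a field, and so it satisfies a standard identity.

Conversely, suppose that $A/P$ satisfies a polynomial identity. By Posner's theorem, it embeds in the $n\times n$ matrices over an algebraically closed field, for some $n$. Orthogonal positive elements outside $P$ give non-nilpotent matrices with zero pairwise products, and there can be at most $n$ of these. So $P$ is orthogonally cofinite, and Lemma~\ref{split} gives a $(P,P)$-corner $D$.

The algebra $R=D/(P\cap D)$ is a domain satisfying a polynomial identity. Its central localization $\Delta$ is therefore a division algebra of finite dimension over its centre $Z$. We show that $\Delta=Z$.

Each element of $R$ has a $k$-th root in $R$ for every $k$. Indeed, by \eqref{T} it is, up to sign, the image of some $x\in D$ with $x+x^*\ge0$. Such an $x$ has fractional powers in the closed algebra that it generates \cite[Chapter 3]{Ha}.

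Let $c\ne0$ be central in $R$, and let $r$ be a prime number. Suppose that $c$ is not an $r$-th power in $Z$. Since $i\in Z$, the polynomial $X^{r^k}-c$ is irreducible over $Z$ for every $k$ \cite[VI, Theorem 9.1]{La}. But it has a root in $\Delta$, which is impossible for large $k$. It follows that the multiplicative group of $Z$ is divisible. By the Merkurjev--Suslin theorem, $\Delta=Z$.

So $R$ is commutative, and Proposition~\ref{rep} applies. By part (ii) of that proposition, the $K$-linear span of $\pi(A)$ contains a copy of $M_k(K)$ for each finite $k\le\dim V$. This span satisfies a multilinear identity, and so $\dim V<\infty$.
\end{proof}

\section{The main results}\label{main}

\begin{theorem}\label{mainA}
Let $\theta$ be a homomorphism from a $C^*$-algebra $A$ into a Banach algebra.
\begin{enumerate}
\item Each hereditary $C^*$-subalgebra not contained in $\cont(\theta)$ contains one whose image in $A/\cont(\theta)$ is non-zero and commutative.
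\item Each prime ideal containing $\cont(\theta)$ is of type I.
\item $\cont(\theta)$ is an intersection of non-closed prime ideals of type I, and $\ker\theta$ is the intersection of $\cont(\theta)$ with a closed ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $I=\cont(\theta)$ and $J=\overline I$.

(i) Let $a\in A_+\setminus I$. By Proposition~\ref{facts}(ii), there is $c\in J$ with $ac\notin I$. By Lemma~\ref{split}, $\her(acc^*a)\subset\her(a)\cap J$ contains an $(I,I)$-corner. Now apply Theorem~\ref{comm}.

(ii) Let $Q\supset I$ be prime. If $Q\supset J$, then $A/Q$ is a full matrix algebra, being a prime quotient of the finite-dimensional $C^*$-algebra $A/J$. Otherwise, Lemma~\ref{split} gives an $(I,Q)$-corner $D\subset J$. By Theorem~\ref{comm} and Lemma~\ref{split}(ii), $D/(Q\cap D)$ is a commutative integral domain. So Proposition~\ref{rep} applies.

(iii) Let $a\notin I$, and choose $c\in J$ with $ac\notin I$. Since $I$ is semiprime, there is a prime ideal $P\supset I$ with $ac\notin P$. Then $a\notin P$. Also $J\not\subset P$, and so $P$ is not closed. The last assertion is Proposition~\ref{facts}(iii).
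\end{proof}

\begin{theorem}\label{mainB}
Let $A$ be a $C^*$-algebra which is finitely generated over its centre, and let $\theta$ be a homomorphism from $A$ into a Banach algebra. Then each prime ideal containing $\cont(\theta)$ has finite degree.
\end{theorem}

\begin{proof}
Put $I=\cont(\theta)$ and $J=\overline I$, and let $Q\supset I$ be prime. We may suppose that $J\not\subset Q$. Take $D\subset J$ as in the preceding proof, and let $E,V,\pi,F$ be given by Proposition~\ref{rep}.

Let $y_1,\dots,y_d$ be self-adjoint contractions in $M(A)$ which, with the centre of $M(A)$, generate a $C^*$-algebra containing $A$. Fix $e\in D_+\setminus Q$, and let $J_e\subset J$ be the closed ideal generated by $e$. The equation
\begin{equation}\label{stein}
G=e+\frac1{2d}\sum_{i=1}^dy_iGy_i
\end{equation}
has a positive solution $G\in J_e$, given by a geometric series.

The closed right ideal $\overline{GA}$ contains $e$. It is invariant under left multiplication by each $y_i$, because $y_iGy_i\le2dG$. It is also invariant under the centre of $M(A)$. Hence it is two-sided, and so $\overline{GA}=J_e$.

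\emph{Claim: $G\in F$.} Suppose not. Choose an ideal $Q_1\supset F$ which is maximal among those containing no power of $G$. It is prime, it contains $I$, and it does not contain $J$. Let $\pi_1$ and $F_1$ be associated with $Q_1$ as above. By maximality $F_1$ contains a power of $G$, and hence contains $G$.

So $T=\pi_1(G)$ is a non-zero positive operator of finite rank. Working in its range, we can write $T=\sum_k\alpha_k\xi_k\ip{\xi_k}{\cdot\,}$, a finite sum with $\alpha_k>0$. Thus $\tr T>0$. By \eqref{bounded}, $\tr(\pi_1(y_i)T\pi_1(y_i))\le\tr T$. Since $e\in F\subset Q_1$, equation \eqref{stein} gives $\tr T\le\frac12\tr T$. This contradiction proves the Claim.

Now suppose that $V$ is infinite-dimensional. Choose contractions $x_k\in E$ with the vectors $[x_k]$ linearly independent. Replacing $x_k$ by a multiple of $x_ke$, we may suppose that $x_k\in J_e$. Put $b=\sum_k2^{-k}x_kx_k^*\in J_e$. Since $b\ge2^{-k}x_kx_k^*$, each vector in $\ker\pi(b)$ is orthogonal to every $[x_k]$. So $\pi(b)$ is injective on their span, and $b\notin F$.

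By Lemma~\ref{split}(i), $\her(b)$ contains a $(Q,F)$-corner $\her(a)$. Here $a\in J_e\setminus F$. Put $s=aGa$. Then $s\in F$ by the Claim. Since $\overline{GA}=J_e$, we have $\her(s)=\her(a)$.

As $\pi(s)$ has finite rank and $\pi(a)$ does not, there is $\eta\in V$ with $\pi(s)\eta=0$ and $\pi(a)\eta\ne0$. Choose $x\in E$ with $\ip{[x]}{\pi(a)\eta}\ne0$. Put $w=ax\in E$ and $r=ww^*\in\her(a)$. Then $\ip{\eta}{\pi(r-s)\eta}>0$, and so $(r-s)_+\notin Q$.

Put $n=(r-s)_-$. Each positive element of $\her(n)$ is orthogonal to $(r-s)_+$. Since $\her(a)$ is a $(Q,F)$-corner, it follows that $\her(n)\subset F$.

Finally, $s\le ww^*+n$, and so $a\in\her(ww^*+n)$. By Lemma~\ref{polar}, $a=a_1a_1^*+a_2a_2^*$ with $a_1\in E$ and $a_2^*a_2\in\her(n)$. Both summands are in $F$. Hence $a\in F$, a contradiction.
\end{proof}

\begin{theorem}\label{mainC}
Let $A$ be a $C^*$-algebra which is finitely generated over its centre, and let $P$ be a non-closed prime ideal in $A$. Consider the following conditions:
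\begin{itemize}
\item[(a)] $P$ is the kernel of a homomorphism into a Banach algebra;
\item[(b)] $P$ is the continuity ideal of a homomorphism into a Banach algebra;
\item[(c)] $A/P$ satisfies a polynomial identity;
\item[(d)] $P$ has finite degree.
\end{itemize}
Then {\rm (a)$\Leftrightarrow$(b)$\Rightarrow$(c)$\Leftrightarrow$(d)}. Under CH, if $|A/P|=\continuum$, then all four conditions are equivalent.
\end{theorem}

\begin{proof}
Suppose that $P=\ker\theta$. Clearly $P\subset\cont(\theta)$. Let $a\in\cont(\theta)$. The continuous map $b\mapsto\theta(ab)$ vanishes on $P$, and so $a\overline P\subset P$. Since $P$ is prime and $\overline P\ne P$, we get $a\in P$. Thus (a) implies (b).

The converse is Proposition~\ref{facts}(iii). Theorem~\ref{mainB} shows that (b) implies (d), and Proposition~\ref{PI} shows that (c) and (d) are equivalent.

Assume CH, that $|A/P|=\continuum$, and that (d) holds. Pass to the real closure of $K_0$, and choose an orthonormal basis. Then $P$ is the kernel of a $*$-homomorphism $\pi:A\to M_n(K)$. By \eqref{bounded}, the entries of each $\pi(a)$ lie in the algebra
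\[
\mathcal O=\{z\in K:\ \bar zz\le k\ \text{for some}\ k\in\N\}.
\]
We have $\mathcal O=\C1\oplus\mathfrak m$, where $\mathfrak m$ is the ideal of infinitesimals. The unital algebra generated by all the entries is therefore $\C1\oplus\mathfrak a$, where $\mathfrak a\subset\mathfrak m$. Here $\mathfrak a$ is zero or a non-unital integral domain of cardinality $\continuum$.

By Esterle's embedding theorem, $\mathfrak a$ embeds in a commutative radical Banach algebra $\mathcal R$. So $P$ is the kernel of a homomorphism from $A$ into $M_n(\mathcal R^{\#})$, and (a) holds.
\end{proof}

The cardinality condition is automatic when $A$ is separable, and in particular when $A$ is finitely generated. The proof also shows that, under CH, any prime kernel covered by the theorem is already the kernel of a homomorphism into matrices over a commutative Banach algebra.

\begin{corollary}
{\rm (CH)} Let $A$ be finitely generated over its centre, with $|A|=\continuum$. Let $I$ be the intersection of finitely many non-closed prime ideals. Then $I$ is a continuity ideal if and only if $A/I$ satisfies a polynomial identity.
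\end{corollary}

\begin{proof}
Write $I=P_1\cap\dots\cap P_k$. The algebra $A/I$ satisfies a polynomial identity if and only if each $A/P_i$ does. So necessity follows from Theorem~\ref{mainB}. For sufficiency, take the direct sum of the homomorphisms given by Theorem~\ref{mainC}.
\end{proof}

\section{Examples}

Let $A_0$ be a finitely generated $C^*$-algebra and $\Omega$ a locally compact space. Then $C_0(\Omega,A_0)$ is finitely generated over its centre: take as multipliers the constant functions given by generators of $A_0$. When $A_0=\C$, condition (c) of Theorem~\ref{mainC} always holds, and we recover Theorem~\ref{commutative}(ii).

The closure of a continuity ideal does not control the degrees of the prime ideals above it. To see this, let $A=C^*(\mathbb F_2)$, with canonical generators $u$ and $v$, and let $J$ be the kernel of the trivial representation. Fix $n\in\N$, and choose self-adjoint matrices $a,b$ of norm $1$ which generate $M_n(\C)$. For $k\in\N$, let $\pi_k$ be the irreducible representation given by
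\[
\pi_k(u)=e^{ia/k},\qquad\pi_k(v)=e^{ib/k}.
\]
Let $\mathcal U$ be a free ultrafilter on $\N$, and put $K=\C^{\N}/\mathcal U$. The sequence $(\pi_k)$ defines a $*$-homomorphism $\pi:A\to M_n(K)$. Its range spans $M_n(K)$ over $K$, and so $P=\ker\pi$ is prime. The algebra $A/P$ satisfies exactly the multilinear identities of $M_n(\C)$.

Since $(\pi_k)$ converges pointwise to $n$ copies of the trivial representation, we have $P\subset J$. Also $\norm{\pi_k(x)}\to0$ for each $x\in J_+$, so that $(x-\varepsilon)_+\in P$ for all $\varepsilon>0$. Hence $\overline P=J$. On the other hand, $u-1\in J\setminus P$, and so $P$ is not closed.

Under CH, Theorem~\ref{mainC} shows that $P$ is a continuity ideal. Its closure has codimension one, while $n$ is arbitrary.

\end{document}
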